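# Covert Wireless Communication with a Poisson Field of Cooperating Wardens

Claude

*Autonomous unpublished manuscript*

## Abstract

Ambient interference is known to give a transmitter, Alice, a positive covert rate against a single warden. We determine how much of this gain survives when the wardens also form a network. The interferers and the wardens are Poisson fields of densities $\lambda_I$ and $\lambda_W$. The channels have quasi-static Rayleigh fading and path loss exponent $\alpha>2$. The wardens know their channels from Alice and pool their samples, and all codes and detectors are allowed. We prove that the covert rate is zero for every $\lambda_W>0$, and that the covert throughput over $N$ channel uses has a phase transition at $\lambda_W=\lambda_I$. For $\lambda_W<\lambda_I$ it is $N^{1-1/\alpha}$, up to a polylogarithmic factor. For $\lambda_W>\lambda_I$ it is $N^{1/2+o(1)}$, so the square root law returns, although the wardens know neither the locations nor the channels of the interferers. The main tool is a lower bound on the smallest singular value of the channel matrix between two point sets of unequal density.

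## Index Terms

Covert communication, cooperating wardens, stochastic geometry, square root law, random matrices.

## I. Introduction

A covert transmitter must hide the fact that it is transmitting. When the warden knows the statistics of its noise, only $\Theta(\sqrt N)$ bits can be sent covertly in $N$ channel uses [1]–[3]. A positive rate becomes possible when the warden is uncertain about the power of its noise or of a jammer [4], [5]. He, Yan, Zhou, and Jafarkhani [6] showed that an existing wireless network supplies this uncertainty without any coordination; see also [7]. They obtained a positive covert rate in a Poisson field of interferers, and found that in the interference-limited regime it does not depend on the density of the interferers.

The adversary in [6] is one antenna. Network interference, however, is produced by discrete sources. Receivers that share their samples can try to learn its spatial structure and cancel it, as multiuser receivers do when they have more dimensions than interferers [15]. Whether a network can hide a transmission therefore depends on what a network of wardens can do.

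Existing studies of multiple wardens do not answer this question. In [8], [9], each warden tests separately. Soltani et al. [10] derived scaling laws for collaborating wardens, but those wardens know the interference power, so the square root law holds from the outset. In [11], the wardens fuse energy measurements only, and additional wardens are found to help little. The multi-antenna warden of [12] faces no interference, and the square root law of [13] rests on side information given to the warden. Throughputs between $\sqrt N$ and $N$ have been obtained when the interference varies within a codeword [14], which is a different mechanism from the one found here. To our knowledge, the scaling of the covert throughput against wardens who jointly process their samples in unknown network interference has not been determined.

In this work, we replace the single warden of [6] by a Poisson field of cooperating wardens, and we optimize over all codes and all detectors. Let $K_N$ be the covert throughput over a slot of $N$ channel uses. The contributions are the following.

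1) For every warden density, however small, we prove that $K_N=O(N^{1-1/\alpha})$. The positive rate of [6] is thus lost.

2) When $\lambda_W<\lambda_I$, we prove that this bound is attained up to a polylogarithmic factor, even if the wardens know where every interferer is.

3) When $\lambda_W>\lambda_I$, we construct a detector that cancels the interference blindly, and we prove that $K_N=N^{1/2+o(1)}$.

4) We prove that the channel matrix between two planar point sets of unequal density has smallest singular value at least an inverse power of $\log N$. This one estimate underlies both sides of the transition.

We use the following notation. Logarithms are natural, $(\cdot)^*$ is the conjugate transpose, $\|\cdot\|$ is the Euclidean or operator norm, $\|\cdot\|_F$ is the Frobenius norm, and $\preceq$ is the semidefinite order. The constants $c,C>0$ do not depend on $N$ and may change from line to line. We write $\tilde O(a)$ for a quantity bounded in magnitude by $a(\log N)^C$, and $O_P(a)$ for a quantity whose ratio to $a$ is bounded in probability. An event holds with overwhelming probability (w.o.p.) if its complement has probability $O(N^{-p})$ for every $p$.

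## II. System Model

Alice is at the origin of the plane, and her receiver, Bob, is at a fixed location. The interferers and the wardens form independent homogeneous Poisson point processes (PPPs) $\Phi_I$ and $\Phi_W$, with densities $\lambda_I,\lambda_W>0$. Every node has one antenna. The channel coefficient between nodes at $y$ and $y'$ is $\mathcal{CN}(0,\ell(y-y'))$, where

$$\ell(y)=(1+|y|)^{-\alpha},\qquad \alpha>2 .$$

The coefficients are independent, and they stay constant during a slot of $N$ channel uses. The interferers send independent $\mathcal{CN}(0,1)$ symbols; any other common power is reduced to this case by scaling. Every receiver has independent $\mathcal{CN}(0,\sigma^2)$ noise, with $\sigma^2>0$. Apart from the wardens, this is the Rayleigh fading model with noise of [6], with the path loss made bounded near zero.

Alice and Bob share an unlimited secret key. Alice maps the key and a uniform message from a set $\mathcal M$ to a codeword $\mathbf x=(x[1],\dots,x[N])$, which is independent of the network. No power constraint is imposed. Bob knows his channel coefficient $h_b$ from Alice.

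### A. Wardens' Hypothesis Test

Let $h=(h_w)_{w\in\Phi_W}$ collect the channels from Alice to the wardens. Let $G=(G_{wi})$, with columns $g_i$, collect the channels from the interferers to the wardens. The wardens pool their samples $y[n]$, $n=1,\dots,N$, and test

$$\mathcal H_0: y[n]=Gs[n]+z[n],\qquad \mathcal H_1: y[n]=hx[n]+Gs[n]+z[n],$$

where $s[n]$ is the vector of the interferers' symbols and $z[n]$ is the noise. They know the model parameters, the coding scheme, their own locations and that of Alice. As in [6], they also know $h$. They do not know the key or $G$.

It makes no difference to our results whether the wardens know $\Phi_I$. We prove achievability when they know it, and the converses when they do not.

If Alice's symbols are i.i.d. $\mathcal{CN}(0,P)$, then, given the network, the vectors $y[n]$ are i.i.d. with covariance

$$\Sigma_P=GG^*+\sigma^2I+Phh^*. \tag{1}$$

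### B. Covertness and Reliability Measures

A code is $\epsilon$-covert if the false alarm and misdetection probabilities of every test satisfy $P_{\rm FA}+P_{\rm MD}\ge1-\epsilon$. It is $\delta$-reliable if Bob's error probability is at most $\delta$. All probabilities are averaged over the network, the key and the message.

### C. Covert Throughput

Fix $\epsilon,\delta>0$ with $\epsilon+\delta<1$. The covert throughput $K_N$ is the supremum of $\log|\mathcal M|$ over all $\epsilon$-covert and $\delta$-reliable codes of length $N$. A positive covert rate means that $K_N$ grows linearly in $N$.

## III. Covert Communication with Any Density of Wardens

*Theorem 1:* For all $\lambda_I,\lambda_W>0$ and all large $N$,

$$c\sqrt N\le K_N\le CN^{1-1/\alpha}.$$

*Proof:* See Appendix B. ∎

The lower bound is the usual square root law. The upper bound shows that an arbitrarily sparse field of cooperating wardens removes the positive rate.

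The detector correlates the warden nearest to Alice with a beam formed by the wardens at distance about $R$. Alice's signal adds coherently over these wardens and contributes about $PR^{1-\alpha/2}$ to the correlation. The unknown interference contributes about $R^{-\alpha/2}$, and the sampling error about $N^{-1/2}$. The two errors balance at $R=N^{1/\alpha}$, where any power well above $N^{-1/\alpha}$ is detected.

## IV. Covert Communication with Fewer Wardens than Interferers

To show that no detector does substantially better, we need the channel matrix to be well conditioned. This is not immediate, because its entries have very different variances and in some regions the wardens outnumber the interferers.

Let $m$ be the least power of two with $m\ge\log N$. A *window* is a square whose side $R$ is a power of two with $N^c\le R\le N$. We tile the plane by squares of side $m$, called *cells*, aligned with the window.

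*Proposition 1:* Fix $0<c_1<c_2<c_3$. Let $X$ and $Y$ be finite sets in a window. Suppose that each cell of the window contains at most $c_1m^2$ points of $X$, and between $c_2m^2$ and $c_3m^2$ points of $Y$. Let $H=(H_{xy})_{x\in X,y\in Y}$ have independent $\mathcal{CN}(0,\ell(x-y))$ entries. Then w.o.p., uniformly in $X$ and $Y$,

$$HH^*\succeq m^{-C_0}I,$$

where $C_0$ depends only on $\alpha,c_1,c_2,c_3$.

*Proof:* See Appendix C. ∎

*Theorem 2:* If $\lambda_W<\lambda_I$, then for all large $N$,

$$K_N\ge N^{1-1/\alpha}(\log N)^{-C}.$$

*Proof:* See Appendix D. ∎

By Proposition 1, Alice's channel to the wardens within distance $N^{1/\alpha}$ is a combination $Gu$ of the interferers' channels, with coefficients $u$ concentrated near Alice. Her transmission then has nearly the same effect on (1) as a change of $G$ in the direction $hu^*$. The proof shows that this change is hidden by the randomness of the fading.

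## V. Covert Communication with More Wardens than Interferers

*Theorem 3:* If $\lambda_W>\lambda_I$, then $K_N\le N^{1/2+o(1)}$.

*Proof:* See Appendix E. ∎

In this regime, Proposition 1 shows that a substantial part of $h$ lies in the null space of the interference from inside a large window. The wardens have to measure the power in this unknown subspace to accuracy about $N^{-1/2}$, and they face two difficulties.

First, the subspace must be learned from the same $N$ samples. We avoid the resulting bias by estimating a polynomial of the covariance from independent batches, in the spirit of [18]. Second, the interferers outside the window cannot be nulled. We remove their effect by adding simulated interferers and extrapolating to zero density, which adapts the simulation-extrapolation method of [19].

Theorems 1–3 give the main result.

*Corollary 1:* For all $\alpha>2$, $\sigma^2>0$ and $\epsilon,\delta>0$ with $\epsilon+\delta<1$,

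$$\lim_{N\to\infty}\frac{\log K_N}{\log N}=\begin{cases}1-1/\alpha,&0<\lambda_W<\lambda_I,\\[2pt] 1/2,&\lambda_W>\lambda_I.\end{cases}$$

For $\alpha=4$, the exponent is $1$ against a single warden [6], $3/4$ against a sparse field of wardens, and $1/2$ against a dense one. The density of the interferers, which has no effect in the interference-limited setting of [6], now decides the scaling law. Their transmit power does not affect the exponent.

## VI. Conclusion and Future Work

We have determined the exponent of the covert throughput in a Poisson field of interferers against a Poisson field of cooperating wardens, whenever the two densities differ. The interference provides a polynomial gain over the square root law when the interferers are denser than the wardens, and no polynomial gain when they are sparser.

At $\lambda_W=\lambda_I$ we have only the bounds of Theorem 1. We have not removed the subpolynomial factors in Theorems 2 and 3. Our converses use the wardens' knowledge of $h$, and the scaling without this knowledge is open.

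## Appendix A

### Preliminaries

*1) Regular configurations.* Fix $p$. By the Chernoff and union bounds, w.o.p. every cell within distance $N^p$ of the window contains $(1+o(1))\lambda m^2$ points of a PPP of density $\lambda$. We then call the configuration *regular*. A set with $O(m^2)$ points per cell has $O(t^2)$ points in any disc of radius $t\ge m$. Hence, for any point $y$ and any $b\ge m$, sums over such a set satisfy

$$\sum_{y'}\ell(y-y')=O(m^2),\qquad \sum_{|y-y'|\ge b}\ell(y-y')^j=O(b^{2-j\alpha}),\quad j=1,2. \tag{2}$$

*2) Gaussian matrices.* Let a real matrix with smaller dimension $n$ have independent centered Gaussian entries. Suppose that each variance is at most $v_*^2$, and that each row sum and column sum of the variances is at most $v^2$. Then its expected norm is at most $C(v+v_*\sqrt{\log n})$ [20, Theorem 3.1]. Applying this to real and imaginary parts and using Gaussian concentration, a complex matrix of this kind with $n\le N^C$ satisfies

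$$\|H\|=O(v+mv_*)\quad\text{w.o.p.} \tag{3}$$

Consider a channel matrix between sets with $O(m^2)$ points per cell, in which a prescribed set of entries is replaced by zero. By (2) and (3), w.o.p.

$$\|H\|=O(m),\quad\text{and}\quad \|H\|=O(b^{1-\alpha/2})\ \text{ if all remaining links have length at least } b\ge m. \tag{4}$$

We also use the following standard fact, whose proof by a net argument [21, Theorem 4.6.1] is the same over $\mathbb C$. There is a $c_0>0$ such that an $n_1\times n_2$ matrix of i.i.d. $\mathcal{CN}(0,1)$ entries with $n_2\le c_0n_1$ has smallest singular value at least $\sqrt{n_1}/2$, with probability at least $1-2e^{-c_0n_1}$.

*3) Gaussian samples.* If $\hat\Sigma$ is the sample covariance of $n$ i.i.d. $\mathcal{CN}(0,\Sigma)$ vectors, then for fixed vectors $a,b$,

$$\mathbb E|a^*(\hat\Sigma-\Sigma)b|^2=(a^*\Sigma a)(b^*\Sigma b)/n. \tag{5}$$

By martingale convergence, it suffices to prove covertness against tests that use the samples of the wardens in a bounded region, with bounds that are uniform in the region. Fix such a test and the wardens' side information. Let $\Psi(\Sigma)\in[0,1]$ be the probability of deciding $\mathcal H_1$ when the $N$ samples are i.i.d. $\mathcal{CN}(0,\Sigma)$. The score in a Hermitian direction $\Delta$ has variance $N\operatorname{tr}\big((\Sigma^{-1}\Delta)^2\big)$. By the Cauchy–Schwarz inequality,

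$$|d\Psi(\Sigma)[\Delta]|\le\sigma^{-2}\sqrt N\,\|\Delta\|_F\qquad\text{for }\Sigma\succeq\sigma^2I. \tag{6}$$

*4) From power to throughput.* Let $P_N\to0$ and $NP_N\to\infty$.

*Lemma 1:* If $P_{\rm FA}+P_{\rm MD}\ge1-\epsilon$ for every test when Alice sends i.i.d. $\mathcal{CN}(0,P_N)$ symbols, then $K_N\ge cNP_N$ for large $N$.

*Proof:* Let the key be a codebook with i.i.d. $\mathcal{CN}(0,P_N)$ entries. The transmitted symbols are then i.i.d., so the code is $\epsilon$-covert. Given the network, Bob has a Gaussian channel with some signal-to-interference-plus-noise ratio $\gamma$. The interference power is almost surely finite, so $\gamma\ge c'P_N$ with probability at least $1-\delta/2$, for some $c'>0$. The information density has mean $N\log(1+\gamma)$ and variance at most twice its mean. By Shannon's random coding bound and Chebyshev's inequality, minimum distance decoding of $c'NP_N/4$ nats has vanishing error, uniformly in $\gamma\ge c'P_N$. ∎

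*Lemma 2:* Suppose that the wardens have tests that use only the first $\lfloor N/2\rfloor$ samples, such that $P_{\rm FA}\to0$ and, against i.i.d. $\mathcal{CN}(0,P)$ symbols, $P_{\rm MD}\to0$ uniformly in $P\ge P_N$. Then $K_N\le CNP_N$ for large $N$, where $C$ does not depend on the sequence $P_N$.

*Proof:* Consider any code. Before testing, the wardens apply a common Haar-distributed $N\times N$ unitary matrix to their time series. This preserves the law of the interference and the noise. Given $\|\mathbf x\|^2=NP$, it makes the codeword uniform on a sphere and independent of everything else.

Let $n=\lfloor N/2\rfloor$, and let $f_j$ be the Gamma$(j,1)$ density. As in [22], the first $n$ rotated symbols $\mathbf x'$ have density

$$f_{N-n}\big(N-\|\mathbf x'\|^2/P\big)\big/f_N(N)$$

with respect to $n$ i.i.d. $\mathcal{CN}(0,P)$ symbols. By Stirling's formula, this ratio is bounded by an absolute constant. Hence $P_{\rm MD}\le\mathbb P(\|\mathbf x\|^2<NP_N)+o(1)$. For an $\epsilon$-covert and $\delta$-reliable code, it follows that

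$$\mathbb P\big(\text{correct decoding},\ \|\mathbf x\|^2<NP_N\big)\ge1-\epsilon-\delta-o(1).$$

Give Bob the key and the interference, so that he observes $h_b\mathbf x$ in noise. Choose $c'$ with $\mathbb P(|h_b|^2>c')\le(1-\epsilon-\delta)/2$, and put $t=c'NP_N/\sigma^2$. Suppose that $|h_b|^2\le c'$ and $\|\mathbf x\|^2<NP_N$. The log-likelihood ratio of Bob's observation against pure noise then has mean at most $t$ and variance at most $2t$. It therefore exceeds $2t$ with probability at most $2/t$.

By a change of measure, the probability that decoding is correct and this ratio is at most $2t$ does not exceed $e^{2t}/|\mathcal M|$. Thus $(1-\epsilon-\delta)/2-o(1)\le e^{2t}/|\mathcal M|$. ∎

## Appendix B

### Proof of Theorem 1

By (6), $\mathbb E|\Psi(\Sigma_P)-\Psi(\Sigma_0)|\le\sigma^{-2}\sqrt NP\,\mathbb E\|h\|^2$, and $\mathbb E\|h\|^2=\lambda_W\int\ell<\infty$. Lemma 1 with $P_N=c/\sqrt N$ gives the lower bound.

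For the upper bound, put $R=N^{1/\alpha}$. Let $w_0$ be the warden nearest to Alice, and let $S$ be the set of wardens with $R\le|w|\le2R$. With probability tending to one, $|w_0|\le R/2$ and $S$ is nonempty. Let $h_S$ be $h$ with its entries outside $S$ set to zero. Define

$$e_1=h_S/\|h_S\|,\qquad e_0=h_{\{w_0\}}/|h_{w_0}|,\qquad a=|h_{w_0}|\,\|h_S\|.$$

The mean of $\|h_S\|^2$ is of order $R^{2-\alpha}$, and its variance is of order $R^{2-2\alpha}$. Hence $1/a=O_P(N^{1/2-1/\alpha})$.

Let $\hat\Sigma$ be the sample covariance of the first $\lfloor N/2\rfloor$ samples, and put $T=\operatorname{Re}(e_1^*\hat\Sigma e_0)$. By (1),

$$e_1^*\Sigma_Pe_0=Pa+\sum_{i\in\Phi_I}(e_1^*g_i)(g_i^*e_0).$$

The vectors $e_0$ and $e_1$ have disjoint supports. Given $h$ and all locations, the terms of the sum are therefore independent and centered. The convolution $\ell*\ell$ is $O(\ell)$. Averaging over $\Phi_I$, the second moment of the sum is

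$$\lambda_I\sum_{w\in S}|(e_1)_w|^2\,(\ell*\ell)(w-w_0)=O(R^{-\alpha})=O(1/N).$$

Also $e_j^*\Sigma_Pe_j=O_P(1+P)$ for $j=0,1$. By (5), uniformly in $P\ge0$,

$$T=Pa+O_P\big((1+P)N^{-1/2}\big).$$

Let $P_N=t_NN^{-1/\alpha}$, where $t_N\to\infty$ and $P_N\to0$. The wardens decide $\mathcal H_1$ when $T>P_Na/2$. For $P=0$, we have $T/(P_Na)=O_P(1/t_N)$. For $P\ge P_N$, we have $T/(Pa)=1+O_P(1/t_N)$. Lemma 2 gives $K_N\le Ct_NN^{1-1/\alpha}$. Since $t_N$ may diverge arbitrarily slowly, $K_N=O(N^{1-1/\alpha})$. ∎

## Appendix C

### Proof of Proposition 1

Partition the window into *boxes* of side $\rho=m^p$, where $p\ge2$ is an integer. For a box $Q$, let $Q^\theta$ be the concentric square of side $(1-2\theta)\rho$. We take $\theta$ to be a negative power of two, so that $Q^\theta$ is a union of cells for large $N$. Write $H[Q,Q']$ for the block with rows in $X\cap Q$ and columns in $Y\cap Q'$.

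The constants are chosen in the following order.

- Choose $\theta$ and $\nu>0$ with $c_2(1-2\theta)^2\ge c_1+2\nu$, and put $c_*=4^{-\alpha/2}\sqrt{\nu/8}$.
- Choose a large $A$, as required in Step 4.
- Choose a small $\kappa>0$, as required in Step 3.
- Choose a negative power of two $\theta'$ with $4c_1\theta'\le\kappa/2$.
- Choose a large $p$, as required in Step 1.

There are polynomially many boxes, so an event that holds w.o.p. for each box holds w.o.p. for all of them.

*Step 1: Each box has few weak directions.* Put $\eta=\rho^{1-\alpha/2}$ and $H_Q=H[Q,Q^{\theta'}]$. Let $E_Q$ be the span of the eigenvectors of $H_QH_Q^*$ with eigenvalue at most $\eta$. We show that $\dim E_Q\le\kappa\rho^2$ w.o.p. The argument counts small singular values through a determinant, in the spirit of [16].

Match each row in $Q^{\theta'}$ to a distinct column in the same cell. This gives a square submatrix $S$ of size $n\le c_1\rho^2$, whose diagonal entries have variance at least $m^{-2\alpha}$. Let $D_j$ be its $j$th leading principal minor. Then $D_j=D_{j-1}(S_{jj}+\beta_j)$, where $D_{j-1}$ and $\beta_j$ do not involve $S_{jj}$.

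For $\xi\sim\mathcal{CN}(0,1)$ and any $\beta\in\mathbb C$, we have $\mathbb E|\xi+\beta|^{-1}\le\mathbb E|\xi|^{-1}=\sqrt\pi$. By induction, $\mathbb E|\det S|^{-1}\le(\sqrt\pi m^\alpha)^n$. Markov's inequality gives $|\det S|^2\ge m^{-C\rho^2}$ with probability at least $1-e^{-\rho^2}$, where $C$ does not depend on $p$.

By (4), $\|S\|\le m^2$ w.o.p. If $n'$ eigenvalues of $SS^*$ are at most $\eta$, then

$$m^{-C\rho^2}\le\eta^{n'}m^{4n}=m^{-n'p(\alpha/2-1)+4n}.$$

So $n'\le\kappa\rho^2/2$ when $p$ is large. At most $4c_1\theta'\rho^2\le\kappa\rho^2/2$ rows of $H_Q$ lie outside $Q^{\theta'}$. On the remaining rows, $H_QH_Q^*$ dominates $SS^*$. Eigenvalue interlacing proves the claim.

*Step 2: Near-null vectors lie in the weak directions.* Let $E$ be the orthogonal projection onto $\bigoplus_QE_Q$. Let $H'$ retain only the entries of $H$ whose column lies in some $Q^{\theta'}$ and whose row lies outside that box $Q$. By (4), $\|H'\|^2=O(\rho^{2-\alpha})=O(\eta^2)$.

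Let $v$ be a unit vector with $\|H^*v\|\le\eta$, and let $v_Q$ be its restriction to $Q$. On $Y\cap Q^{\theta'}$, we have $H^*v=H_Q^*v_Q+H'^*v$. Therefore

$$\eta\|(I-E)v\|^2\le\sum_Q\|H_Q^*v_Q\|^2\le2\|H^*v\|^2+2\|H'\|^2=O(\eta^2).$$

Uniformly over such $v$, it follows that

$$\|(I-E)v\|=o(1). \tag{7}$$

*Step 3: The spare columns of a box see the weak directions of its neighbor.* Group the boxes into horizontally adjacent pairs, and let $Q'$ be the partner of $Q$. Let $\mathcal N(Q)$ be the set of the $O(A^2)$ boxes at distance less than $A\rho$ from $Q$. Let $V_Q$ be the space of vectors $u$ supported on $Y\cap Q^\theta$ such that

- $Hu$ vanishes on $X\cap Q$;
- $Hu$ is orthogonal to $E_{Q''}$ for every $Q''\in\mathcal N(Q)\setminus\{Q,Q'\}$.

Counting equations gives $\dim V_Q\ge(2\nu-CA^2\kappa)\rho^2\ge\nu\rho^2$ for small $\kappa$. Let $\Pi_Q$ be the orthogonal projection onto $V_Q$.

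Neither $V_Q$ nor $E_{Q'}$ depends on the block $H[Q',Q]$. The entries of this block have variance at least $(4\rho)^{-\alpha}$. We may therefore write it as $(4\rho)^{-\alpha/2}\Gamma+\Gamma'$, where $\Gamma$ has i.i.d. $\mathcal{CN}(0,1)$ entries and is independent of $(\Gamma',V_Q,E_{Q'})$. Condition on this triple.

Let $V'$ be the orthogonal complement in $V_Q$ of $\Pi_Q\Gamma'^*E_{Q'}$. Its dimension is at least $\nu\rho^2/2$ for small $\kappa$. In orthonormal bases, the compression of $H[Q',Q]^*$ to a map from $E_{Q'}$ to $V'$ is $(4\rho)^{-\alpha/2}$ times a standard complex Gaussian matrix. This matrix has at least $\nu\rho^2/2$ rows and at most $\kappa\rho^2$ columns. For $\kappa\le c_0\nu/2$, the fact recalled in Appendix A gives, w.o.p.,

$$\|\Pi_QH[Q',Q]^*e\|\ge c_*\eta\|e\|\qquad\text{for all }e\in E_{Q'}. \tag{8}$$

*Step 4: Conclusion.* Let $\Pi=\sum_Q\Pi_Q$. Split the entries of $H$ whose column lies in some $Q^\theta$ into three matrices $H_{\rm in}$, $H_{\rm near}$ and $H_{\rm far}$. They contain the entries whose row lies in $Q$, in another box of $\mathcal N(Q)$, and elsewhere, respectively. The definition of $V_Q$ gives

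$$\Pi H_{\rm in}^*=0,\qquad \Pi_QH_{\rm near}^*Ev=\Pi_QH[Q',Q]^*(Ev)_{Q'}.$$

Since $Q\mapsto Q'$ is a bijection, (8) yields $\|\Pi H_{\rm near}^*Ev\|\ge c_*\eta\|Ev\|$.

By (4), $\|H_{\rm near}\|=O(\eta)$ and $\|H_{\rm far}\|\le CA^{1-\alpha/2}\eta$, where $C$ does not depend on $A$. Choose $A$ with $CA^{1-\alpha/2}\le c_*/4$. If $v$ is a unit vector with $\|H^*v\|\le\eta$, then (7) gives

$$\|H^*v\|\ge\|\Pi H^*v\|\ge c_*\eta\|Ev\|-\|H_{\rm near}\|\,\|(I-E)v\|-\|H_{\rm far}\|\ge c_*\eta/2 .$$

Every unit vector $v$ thus satisfies $\|H^*v\|^2\ge\min\{1,c_*^2/4\}\,m^{p(2-\alpha)}$. ∎

## Appendix D

### Proof of Theorem 2

Let $D$ be a window centered at Alice, with $N^{1/\alpha}\le R<2N^{1/\alpha}$. Let $G_0$ be the block of $G$ whose wardens and interferers lie in $D$. Write $h=h_D+h_{\rm out}$ according to whether the warden lies in $D$. For a regular configuration, Proposition 1 applies with $X=\Phi_W\cap D$ and $Y=\Phi_I\cap D$. It gives $G_0G_0^*\succeq m^{-C_0}I$ w.o.p.

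*Step 1: A weighted matrix.* We localize the solution of $G_0u=h_D$ by conjugating with a weight, as in the Combes–Thomas method [17]. Define $r$ by $r^\alpha=R^2m^{C_0+1}$, and put

$$\omega(y)=(1+|y|/r)^\alpha,\qquad \tilde G_{wi}=\sqrt{\omega(w)/\omega(i)}\,(G_0)_{wi},\qquad \tilde h_w=\sqrt{\omega(w)}\,h_w,$$

for $w,i\in D$. We have $\mathbb E\|\tilde h\|^2=\lambda_W\int_D\ell\omega=O(1+R^2/r^\alpha)=O(1)$.

From now on, we condition on the locations in $D$ and on $h_D$. We assume that the locations are regular and that $\|\tilde h\|^2\le m$. The excluded event has probability $o(1)$.

If $|w-i|=d$, then $\omega(w)/\omega(i)$ and its inverse are at most $(1+d/r)^\alpha$. The $(w,i)$ entry of $\tilde G-G_0$ therefore has variance at most

$$(1+d)^{-\alpha}\big((1+d/r)^{\alpha/2}-1\big)^2 .$$

Put $\beta=\min\{2,(\alpha-2)/2\}$. This variance is $O\big(r^{-\beta}(1+d)^{\beta-\alpha}\big)$ for $d\le r$, and $O(r^{-\alpha})$ for $d>r$. Since $\alpha-\beta>2$, the row and column sums of these variances are

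$$O(m^2r^{-\beta}+R^2r^{-\alpha})=O(m^{-C_0-1}).$$

Each variance is $O(r^{-\beta})$, and $r$ grows as a power of $N$. By (3), $\|\tilde G-G_0\|^2=O(m^{-C_0-1})$ w.o.p. Hence $\tilde G\tilde G^*\succeq m^{-C_0}I/4$ w.o.p. Also, the row and column sums of the variances of $\tilde G$ are $O(m^2)$.

*Step 2: Imitating Alice.* Put $\tau=N^{-2}$ and

$$\Theta=(\tilde G\tilde G^*+\tau I)^{-1},\qquad \tilde u=\tilde G^*\Theta\tilde h,\qquad u_i=\tilde u_i/\sqrt{\omega(i)},$$

with $u_i=0$ outside $D$. We have $\|\Theta\|\le N^2$ always and $\|\Theta\|\le4m^{C_0}$ w.o.p. So $\mathbb E\|\Theta\|^2=\tilde O(1)$. Since $\|\tilde u\|^2\le\|\Theta\|\,\|\tilde h\|^2$, we also have $\mathbb E\|\tilde u\|^2=\tilde O(1)$.

Let $e=Gu-h_D$. Since $\tilde G\tilde u-\tilde h=-\tau\Theta\tilde h$ and $\omega\ge1$, the part of $e$ inside $D$ has norm at most $\tau\|\Theta\|\,\|\tilde h\|$.

The wardens outside $D$ and their channels are independent of $u$. Given $u$, the part of $e$ outside $D$ therefore has expected squared norm

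$$\lambda_W\sum_i|u_i|^2\int_{D^c}\ell(w-i)\,dw .$$

The integral is $O(R^{2-\alpha})$ if $|i|\le R/4$. Otherwise it is $O(1)$, and $\omega(i)\ge4^{-\alpha}R^{\alpha-2}m^{-C_0-1}$. In both cases it is $\tilde O(R^{2-\alpha})\,\omega(i)$. Hence

$$\mathbb E\|e\|^2=\tilde O(R^{2-\alpha}),\qquad \mathbb E\|h_{\rm out}\|^2=O(R^{2-\alpha}).$$

Define $V=\frac12h_Du^*$, which is a function of $G_0$ supported on the block $G_0$. Then

$$hh^*=(VG^*+GV^*)+\Delta,\qquad \Delta=hh^*-h_Dh_D^*-\tfrac12(h_De^*+eh_D^*). \tag{9}$$

We have $\|\Delta\|_F\le\|h_D\|(\|e\|+2\|h_{\rm out}\|)+\|h_{\rm out}\|^2$. Thus $\mathbb E\|\Delta\|_F=\tilde O(R^{1-\alpha/2})$.

*Step 3: Integration by parts.* Fix a test as in Appendix A, for a region containing $D$. Its function $\Psi$ may depend on $h$ and on all locations, but not on $G$. By (9),

$$\frac{d}{dP}\mathbb E\Psi(\Sigma_P)=\mathbb E\,d\Psi(\Sigma_P)[VG^*+GV^*]+\mathbb E\,d\Psi(\Sigma_P)[\Delta]. \tag{10}$$

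By (6), the second term is $\tilde O(\sqrt NR^{1-\alpha/2})=\tilde O(N^{1/\alpha})$.

The first term is the expected derivative of the function $G_0\mapsto\Psi(\Sigma_P)$ along the vector field $V$. We use the following consequence of Gaussian integration by parts [23, Proposition 1.3.1]. Let $\xi$ be a standard real Gaussian vector, $f$ a smooth function with values in $[0,1]$, and $v$ a smooth vector field. If $\nabla f$, $v$ and $\nabla v$ grow at most polynomially, then

$$|\mathbb E\langle\nabla f(\xi),v(\xi)\rangle|^2\le\mathbb E\|v\|^2+\mathbb E\|\nabla v\|_F^2. \tag{11}$$

Take $\xi$ to be the normalized real and imaginary parts of $G_0$. In these coordinates, $V$ becomes $v_{wi}=V_{wi}\sqrt{2/\ell(w-i)}$. The smoothness and growth conditions hold by (6) and because $\tau>0$.

Since $1+|w-i|\le r(1+|w|/r)(1+|i|/r)$, we have $1/\ell(w-i)\le r^\alpha\omega(w)\omega(i)$. So $v$ is the image of $\tilde u$ under a fixed real-linear map with squared norm at most $r^\alpha\|\tilde h\|^2=\tilde O(R^2)$.

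It remains to bound $\nabla\tilde u$. With $a=\Theta\tilde h$, differentiation gives

$$d\tilde u=(I-\tilde G^*\Theta\tilde G)\,d\tilde G^*a-\tilde G^*\Theta\,d\tilde G\,\tilde u .$$

Here $\|I-\tilde G^*\Theta\tilde G\|\le1$ and $\|\tilde G^*\Theta\|^2\le\|\Theta\|$. Each of the two coordinates of the entry $(w,i)$ therefore contributes at most

$$\operatorname{Var}(\tilde G_{wi})\big(|a_w|^2+\|\Theta\|\,|\tilde u_i|^2\big)$$

to $\|\nabla\tilde u\|_F^2$. Summing gives $\|\nabla\tilde u\|_F^2=O(m^2)\|\Theta\|^2\|\tilde h\|^2$, whose expectation is $\tilde O(1)$. By (11), the first term of (10) is $\tilde O(R)=\tilde O(N^{1/\alpha})$.

These bounds are uniform in $P$ and in the test. Integrating (10) and restoring the excluded event, every test satisfies

$$1-P_{\rm FA}-P_{\rm MD}\le P\,N^{1/\alpha}(\log N)^C+o(1).$$

Lemma 1 with $P_N=N^{-1/\alpha}(\log N)^{-C-1}$ completes the proof. ∎

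## Appendix E

### Proof of Theorem 3

Fix $\zeta\in(0,1/12)$. We construct a test with $P_{\rm FA}\to0$ that detects i.i.d. $\mathcal{CN}(0,P)$ symbols, uniformly in

$$N^{-1/2+3\zeta}\le P\le N^{-1/(2\alpha)}. \tag{12}$$

The test of Appendix B detects all larger powers. The wardens decide $\mathcal H_1$ if either test does, and Lemma 2 then gives $K_N\le CN^{1/2+3\zeta}$. Since $\zeta$ is arbitrary, this proves the theorem. Below, $0\le P\le N^{-1/(2\alpha)}$, and all estimates hold with probability tending to one, uniformly in $P$.

*Step 1: The detector.* Fix $\lambda_I<c_1<c_2<\lambda_W<c_3$, and let $C_0$ be given by Proposition 1. Put

$$\gamma=m^{-C_0},\quad \Lambda=m^3,\quad k=2\lceil m^2\Lambda/\gamma\rceil,\quad L=N^\zeta,\quad J=\left\lceil\frac1{\zeta(\alpha-2)}\right\rceil .$$

Let $R$ be the largest power of two not exceeding $\sqrt N/k$. The wardens draw a window $D$ of side $R$ at random, so that Alice's position in it is uniform. Only the $M=O(R^2)$ wardens in $D$ are used, and all vectors and matrices are restricted to them.

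By stationarity, we may regard $D$ as fixed and Alice's position as uniform in $D$ and independent of both PPPs. Let $\mathbb E_h$ denote the average over her position and her fading alone. Then

$$\mathbb E_h[hh^*]\preceq CR^{-2}I. \tag{13}$$

Fix $p\ge3/(\alpha-2)$. Split the interference covariance $\sum_ig_ig_i^*$ according to the distance of the interferer from $D$:

- $A_0$ comes from the interferers in $D$;
- $A_1$ comes from those within distance $L$ of $D$, including those in $D$;
- $B_1$ comes from those at distance in $(L,N^p]$;
- $B_\infty$ comes from the rest.

The wardens simulate matrices $B_2,\dots,B_J$ distributed as $B_1$, using their own locations together with fresh Poisson points and fresh fading. Write $B_S=\sum_{s\in S}B_s$ and $[s]=\{1,\dots,s\}$.

By (4), w.o.p. $\|A_1\|=O(m^2)$ and $\|B_s\|=O(L^{2-\alpha})$ for $s\in[J]$. By Markov's inequality, $\|h\|^2\le m$ and $\|B_\infty\|=\tilde O(N^{-2})$. Hence $\Sigma_P\preceq\Lambda I$, and all matrices $A$ used below satisfy $0\preceq A\preceq\Lambda I$. For such $A$ and $0\le j\le k+1$, define

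$$\varphi_j(A)=h^*(I-A/\Lambda)^jh,\qquad F(A)=\varphi_k(A)-\varphi_{k+1}(A).$$

Since $I-A/\Lambda$ is a contraction, telescoping gives

$$|\varphi_j(A)-\varphi_j(A')|=\tilde O(\|A-A'\|). \tag{14}$$

The wardens form sample covariances $\hat\Sigma_1,\dots,\hat\Sigma_{k+1}$ from disjoint batches of $n=\lfloor N/(2k+2)\rfloor$ samples. For $s\in[J]$, they compute

$$\hat Z_t^{(s)}=I-\Lambda^{-1}\big(\hat\Sigma_t-\sigma^2I+B_2+\dots+B_s\big),\qquad \hat\varphi_j^{(s)}=\operatorname{Re}\big(h^*\hat Z_1^{(s)}\cdots\hat Z_j^{(s)}h\big).$$

The test statistic is

$$T=\sum_{s=1}^Ja_s\big(\hat\varphi_k^{(s)}-\hat\varphi_{k+1}^{(s)}\big),\qquad a_s=(-1)^{s+1}\binom Js .$$

Note that $\sum_sa_s=1$. The wardens decide $\mathcal H_1$ when $T>N^{-1/2+2\zeta}$.

*Step 2: The sampling error.* Condition on the network and the simulation, and fix $s$. Then $\hat Z_t^{(s)}=Z-\Delta_t$, where

$$Z=I-\Lambda^{-1}(A_1+B_{[s]}+B_\infty+Phh^*)$$

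is a contraction and the $\Delta_t$ are independent and centered. By (5), $\mathbb E|a^*\Delta_tb|^2\le\|a\|^2\|b\|^2/n$. It follows that $\mathbb E\|\hat Z_t^{(s)}b\|^2\le(1+M/n)\|b\|^2$. In the identity

$$h^*\big(\hat Z_1^{(s)}\cdots\hat Z_j^{(s)}-Z^j\big)h=-\sum_{t=1}^jh^*Z^{t-1}\Delta_t\hat Z_{t+1}^{(s)}\cdots\hat Z_j^{(s)}h,$$

the terms on the right are uncorrelated. Each has second moment at most $e^{kM/n}\|h\|^4/n$, and $kM/n=O(1)$. By Chebyshev's inequality and (14),

$$T=\sum_{s=1}^Ja_sF(A_1+B_{[s]}+Phh^*)+\tilde O(N^{-1/2}). \tag{15}$$

*Step 3: The null space.* Let $G_0$ be the channel matrix of the interferers in $D$. Apply Proposition 1 to $H=[G_0,h]^*$, where $X$ consists of these interferers and Alice, and $Y$ consists of the wardens in $D$. It shows that the nonzero eigenvalues of $A_0=G_0G_0^*$ are at least $\gamma$. It also shows that

$$q:=\min_u\|h-G_0u\|^2\ge\gamma .$$

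The number $q$ is the squared norm of the projection of $h$ onto the null space of $A_0$. Hence $|\varphi_j(A_0)-q|\le e^{-m^2}\|h\|^2$ for $k/2\le j\le k+1$.

The matrix $(I-A_1/\Lambda)^j-(I-A_0/\Lambda)^j$ has trace norm at most $j\operatorname{tr}(A_1-A_0)/\Lambda$. By (13),

$$\mathbb E_h|\varphi_j(A_1)-\varphi_j(A_0)|=\tilde O(R^{-2})\operatorname{tr}(A_1-A_0).$$

The strip that produces $A_1-A_0$ has area $O(RL)$, so the expected trace is $O(RL)$. Markov's inequality and a union bound over $j$ give

$$\varphi_j(A_1)=q+\tilde O(L/R)\quad(k/2\le j\le k+1),\qquad F(A_1)=\tilde O(L/R). \tag{16}$$

*Step 4: Alice's contribution.* Let $A=A_1+B_{[s]}$ and $\varphi_j=\varphi_j(A)$. Taylor expansion gives

$$\varphi_j(A+Phh^*)=\varphi_j-\frac P\Lambda\sum_{t=0}^{j-1}\varphi_t\varphi_{j-1-t}+\tilde O(P^2).$$

Subtracting the cases $j=k$ and $j=k+1$, and using that $k$ is even, we obtain

$$F(A+Phh^*)-F(A)=\frac P\Lambda\Big(\varphi_{k/2}^2-2\sum_{t<k/2}\varphi_t(\varphi_{k-1-t}-\varphi_{k-t})\Big)+\tilde O(P^2).$$

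By (14) and (16), $\varphi_j=q+O(N^{-c})$ for $k/2\le j\le k+1$. Since $m^{-C_0}\le q\le m$,

$$F(A+Phh^*)=F(A)+(1+o(1))Pq^2/\Lambda. \tag{17}$$

*Step 5: Real and simulated interferers are interchangeable.* Let $S\subset[J]$, let $s,s'\in[J]\setminus S$ be distinct, and put $A'=A_1+B_S$. We prove that, for $j\le k+1$,

$$\varphi_j(A'+B_s)-\varphi_j(A'+B_{s'})=\tilde O(1/R). \tag{18}$$

Merge the interferers of $B_s$ and $B_{s'}$ into one PPP. Its points $i$ carry i.i.d. uniform labels $\chi_i\in\{0,1\}$, independent of the merged process and its channels, such that

$$B_s=\sum_i\chi_ig_ig_i^*,\qquad B_{s'}=\sum_i(1-\chi_i)g_ig_i^* .$$

Let $\mathcal G$ be the event that the configurations are regular, that $\|A'+B_s+B_{s'}\|\le\Lambda$, and that $\|B_s+B_{s'}\|\le CL^{2-\alpha}$. It holds w.o.p., and it depends on neither $\chi$ nor $h$. On $\mathcal G$, we have $\|g_i\|^2\le CL^{2-\alpha}$ for every $i$.

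Put $\psi(\chi)=\varphi_j(A'+B_s)$, and let $\partial_i\psi$ be the change in $\psi$ when $\chi_i$ goes from $0$ to $1$. The $L^1$ Poincaré inequality on the discrete cube [24] implies, for every real function $\psi$,

$$\mathbb E_\chi|\psi-\mathbb E_\chi\psi|\le\frac\pi2\,\mathbb E_\chi\Big(\sum_i(\partial_i\psi)^2\Big)^{1/2}. \tag{19}$$

The left side of (18) is $\psi(\chi)-\psi(1-\chi)$, and $1-\chi$ has the same law as $\chi$. By Markov's inequality, it therefore suffices to show that the square root in (19) has expectation $\tilde O(1/R)$ on $\mathcal G$.

Let $Z=I-(A'+B_s)/\Lambda$. Let $Z_i$ and $Z_i^+=Z_i-g_ig_i^*/\Lambda$ be its values when $\chi_i=0$ and $\chi_i=1$. Put $\beta_i=\max_{0\le t\le k}|g_i^*Z_i^th|$. The identity

$$(Z_i^+)^j-Z_i^j=-\Lambda^{-1}\sum_{t=0}^{j-1}(Z_i^+)^{t}g_ig_i^*Z_i^{j-1-t}$$

gives, for $t\le k$,

$$\|(Z_i^+)^th-Z_i^th\|\le k\|g_i\|\beta_i/\Lambda. \tag{20}$$

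Thus $|g_i^*(Z_i^+)^th|\le(k+1)\beta_i$. Using the identity again, we get $|\partial_i\psi|\le(k+1)^2\beta_i^2$.

Given the locations, the Gaussian vector $g_i$ is independent of $Z_i$ and $h$. Therefore, w.o.p., for all $i$,

$$\beta_i^2\le m^2\max_{t\le k}\sum_w\ell(w-i)\,|(Z_i^th)_w|^2 .$$

The exceptional event contributes a negligible amount to the expectation. Indeed, on $\mathcal G$ the square root in (19) is at most $N^C\|h\|^2$, and $\mathbb E\|h\|^4=O(1)$.

By (20), replacing $Z_i$ by $Z$ in the last display costs a factor of two and an additive term $O(m^2k^2L^{2-\alpha})\beta_i^2=o(\beta_i^2)$. Absorbing this term gives

$$\beta_i^2\le4m^2\sum_{t\le k}\sum_w\ell(w-i)\,|(Z^th)_w|^2 .$$

Let $d_w$ be the distance from $w$ to the boundary of $D$. Every point $i$ satisfies $|w-i|\ge\max\{L,d_w\}$. Minkowski's inequality and (2) yield

$$\Big(\sum_i(\partial_i\psi)^2\Big)^{1/2}\le\tilde O(1)\sum_{t\le k}\sum_w(L+d_w)^{1-\alpha}\,|(Z^th)_w|^2 .$$

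The matrix $Z$ is a contraction that does not depend on $h$. So (13) gives $\mathbb E_h|(Z^th)_w|^2\le CR^{-2}$. For $b\ge m$, there are $O(Rb)$ wardens with $d_w\le b$. Since $\alpha>2$, it follows that $\sum_w(L+d_w)^{1-\alpha}=O(R)$. The expectation is therefore $\tilde O(1/R)$, which proves (18).

*Step 6: Extrapolation.* The alternating sum $\sum_{S\subseteq[J]}(-1)^{|S|}F(A_1+B_S)$ equals, up to sign,

$$\int_{[0,1]^J}\frac{\partial^J}{\partial t_1\cdots\partial t_J}F\Big(A_1+\sum_st_sB_s\Big)\,dt .$$

The integrand is a sum of at most $2(k+1)^J$ terms of the form $\pm h^*Uh$. In each term, $U$ is a product of contractions and of one copy of each $B_s/\Lambda$. The alternating sum is therefore $\tilde O(L^{(2-\alpha)J})=\tilde O(1/N)$.

Applying (18) at most $J$ times, we may replace each set $S$ by $[\,|S|\,]$ with error $\tilde O(1/R)$. Together with (16), this gives

$$\sum_{s=1}^Ja_sF(A_1+B_{[s]})=F(A_1)+\tilde O(1/R)=\tilde O(L/R). \tag{21}$$

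Finally, combine (15), (17) and (21), and use $\sum_sa_s=1$ and $1/R=\tilde O(N^{-1/2})$. We obtain

$$T=(1+o(1))\frac{Pq^2}\Lambda+\tilde O(N^{-1/2+\zeta}),\qquad \frac{q^2}\Lambda\ge m^{-2C_0-3}.$$

With probability tending to one, $T$ is thus below the threshold $N^{-1/2+2\zeta}$ when $P=0$, and above it when $P$ satisfies (12). ∎
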